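\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Aff}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oh}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sH}{\mathcal H}
\newcommand{\sM}{\mathcal M}
\newcommand{\sR}{\mathcal R}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\fie}{\varphi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newenvironment{pf}{\paragraph{Proof.}}{\hfill Q.E.D.\par\medskip}
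\numberwithin{equation}{section}

\title{The components of the moduli space\\ of 3-folds on the Noether line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the connected and the irreducible components of the moduli
space of canonical 3-folds with given $p_g\ge5$ and the least possible
volume. It is connected if $p_g\le11$ or $p_g\equiv1,9,11$ mod~$12$, and
has exactly two connected components otherwise. Its closure in the moduli
space of stable 3-folds is always connected, and its nonsingular members
are all diffeomorphic.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\subsection*{Horikawa's theorem in dimension three}

A minimal surface of general type has $K^2\ge2p_g-4$. Horikawa \cite{H}
proved that the moduli space of those attaining equality is irreducible
unless $8$ divides $K^2$, when it consists of two disjoint irreducible
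components.

A {\em canonical $3$-fold} is a complex projective 3-fold with canonical
singularities and ample canonical class. The work of Chen, Chen and Jiang
\cite{CCJ}, Chen, Hu and Jiang \cite{CHJ} and Hu and Zhang \cite{HZ}
gives the inequality
\[
K^3\ge\frac12\left\lceil\frac{8p_g-20}3\right\rceil,
\]
which is sharp for every $p_g\ge3$ (see \cite{CHPZ}, \S2). Write $\sM_p$
for the coarse moduli space of canonical 3-folds with $p_g=p$ attaining
equality. It is irreducible for $p=3,4$ by \cite{CHJ}. Throughout this paper
\[
p=3d-2+N\ge5\quad\hbox{with } N\in\{0,1,2\},
\quad\hbox{so that } K^3=4d-6+\tfrac32N.
\]

Coughlan and Pignatelli \cite{CP} constructed 3-folds in $\sM_p$ as
hypersurfaces in $\PP(1,1,2,5)$-bundles over $\PP^1$. For $p\equiv22$
mod~$24$ they found two irreducible components with nonsingular general
member, and showed that these two meet. Coughlan, Hu, Pignatelli and
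Zhang \cite{CHPZ} then proved that every point of $\sM_p$ comes from such
a hypersurface. They stratified $\sM_p$, computed the dimensions of the
strata, and placed the number of irreducible components between two
bounds of size about $p/4$ that differ by about $p/78$.

To complete the analogue of Horikawa's theorem one has to know how the
strata fit together, and so which of these 3-folds deform to one another.
We prove the following.
\begin{itemize}
\item $\sM_p$ is connected if $p\le11$ or $p\equiv1,9,11$ mod~$12$.
Otherwise it has exactly two connected components
(Theorem~\ref{th!conn}).
\item For $p\ge11$, the number of irreducible components of $\sM_p$ is
\[
\left\lfloor\frac{3d-N}4\right\rfloor-
\left\lceil\frac{d+3-8N}{26}\right\rceil+2,
\]
except that there is one more for $p=17$ and $p=42$
(Theorem~\ref{th!irr}). Apart from these two values, this is the lower
bound of \cite{CHPZ}.
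\end{itemize}
The classification of \cite{CHPZ}, recalled as Theorem~\ref{th!CHPZ}, is
our starting point. All our statements concern the topological space
underlying $\sM_p$.

\subsection*{Apolarity equations}

When a bundle over $\PP^1$ becomes more balanced, a hypersurface in it
need not follow. In \S\ref{s!Z} we write the conditions for it to do so
as the equations of an affine variety $Z$ with a torus action. To first
order they say that certain binary forms are apolar to the extension
class of the bundle. Linear conditions of this kind are familiar from
rolling factors deformations of divisors in scrolls; see Stevens
\cite{St}. Scroll degenerations are also used in \cite{CP,CHPZ} to treat
the strata on which there are no conditions.

We need the higher order terms as well. Counting the equations of $Z$
gives the irreducible components (\S\ref{s!irr}). The connected
components (\S\ref{s!conn}) depend on a single binary form, the
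coefficient of $x_0^7x_1^3$. If it has room for a triple root, an
explicit family joins the stratum to its neighbour. If not, the torus
action reduces $Z$ to a question about one cubic and one quintic
polynomial, whose answer is that no deformation leaves the stratum.

\subsection*{Nonsingular and stable 3-folds}

Horikawa asked whether surfaces from his two families are diffeomorphic
when they are homotopy equivalent. In \S\ref{s!sm} we answer the
corresponding question for 3-folds. For $p\equiv22$ mod~$24$ the
nonsingular 3-folds in $\sM_p$ form two deformation classes of
canonically polarised manifolds, with the same underlying 6-manifold. The
proof uses the classification of Wall and Jupp, which applies in the same
way to Gross's pair of Calabi--Yau 3-folds in scrolls \cite{G}. In
\S\ref{s!st} we show that the two connected components of $\sM_p$ always
have a common stable limit. Rana and Rollenske \cite{RR} proved this for
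Horikawa surfaces.

\section{The key variety $Z$}\label{s!Z}

We use freely Kawamata's theorem \cite{Ka}: if one fibre of a flat family
over a nonsingular curve has canonical singularities, then so do the
total space near it and the nearby fibres. We write $n_+=\max(n,0)$.

\subsection{The strata of $\sM_p$}

Let $d_0$ be an integer with
\begin{equation}
\max\Bigl(2,\frac{d+N}4\Bigr)\le d_0\le\frac{3d+N}2,
\label{eq!range}
\end{equation}
and set
\begin{equation}
\begin{gathered}
d_1=3d+N-d_0,\quad e=d_1-d_0,\quad \ell=e-d=2(d-d_0)+N,\\
\de_{jk}=N+je+(k-5)\ell,\quad w=\de_{30}=4d_0-d-N.
\end{gathered}
\label{eq!de}
\end{equation}
Consider the toric $\PP(1,1,2,5)$-bundle over $\PP^1$ with coordinates
and weights
\[
\begin{pmatrix}
t_0&t_1&x_0&x_1&y&z\\
1&1&-d_0&-d_1&-2d-N&-5d-2N\\
0&0&1&1&2&5
\end{pmatrix},
\]
and in it the hypersurfaces
\begin{equation}
X_g:\quad z^2=g=\sum_{j+2k\le10}g_{jk}(t_0,t_1)\,x_0^{10-j-2k}x_1^jy^k,
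\qquad \deg g_{jk}=\de_{jk}.
\label{eq!X}
\end{equation}
Here $g_{jk}=0$ if $\de_{jk}<0$. We always write $\si=g_{05}$; it has
degree $N$. Let $V$ be the vector space of all $g$, and $V^0\subset V$
the open set where $\si\ne0$ and $X_g$ has canonical singularities.

\begin{theorem}[\cite{CHPZ}, Theorems 1.4, 1.5 and \S5]\label{th!CHPZ}
For each $d_0$ in \eqref{eq!range}, the set $V^0$ is nonempty, and the
canonical model $Y_g$ of $X_g$ lies in $\sM_p$ for $g\in V^0$. Every
point of $\sM_p$ arises in this way.
\end{theorem}

By adjunction $\omega_{X_g/\PP^1}=\Oh(1)$. Thus the pluricanonical
sections are monomials in $x_0,x_1,y,z$ times forms in $t_0,t_1$, to whose
degrees the four variables contribute $d_0-2$, $d_1-2$, $2d+N-4$ and
$5d+2N-10$. The last three numbers are positive. Hence $X_g\to Y_g$ is an
isomorphism if $d_0\ge3$, and contracts only the curve
$\Gamma_0=(x_1=y=z=0)$ if $d_0=2$.

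The canonical image is the rational normal scroll in $\PP^{p-1}$ of type
$(d_0-2,d_1-2)$, a cone if $d_0=2$. Its degree is at least $3$, so it has
only one ruling by lines. Therefore $Y_g$ determines both $d_0$ and the
fibration $X_g\to\PP^1$. The images $\sM(d_0)$ of the sets $V^0$ are
irreducible constructible sets that partition $\sM_p$. We call those with
largest and smallest $d_0$ the {\em top} and {\em bottom} strata.

\begin{lem}\label{lem!semi}
The closure of $\sM(d_0)$ meets only strata $\sM(d_0')$ with
$d_0'\le d_0$.
\end{lem}

\begin{pf}
In a family over a curve $p_g$ is constant, so the flat limit of the
canonical images contains the canonical image of the limit. The two have
the same Hilbert polynomial, so they are equal. The stabiliser of the
scroll in $\PGL(p)$ has dimension $\max(6,e+5)$, and this cannot drop on
specialisation. The parity of $e$ is fixed, so $e$ cannot drop either.
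\end{pf}

\subsection{The equations of $Z$}\label{ss!eq}

Set $t_1=1$ and $t_0=t$, and let $T$ be the vector space of pairs
\[
\xi=\sum_{0<i<e}\xi_it^{-i},\qquad \eta=\sum_{0<i<\ell}\eta_it^{-i}.
\]
Thus $\dim T=(e-1)_++(\ell-1)_+$. Define a sheaf of graded algebras
$\sA(\xi,\eta)$ on $\PP^1$ by gluing $\C[t][x_0,x_1,y]$ to the polynomial
algebra over $\C[t^{-1}]$ on the generators
\[
t^{d_0}x_0,\qquad t^{d_1}(x_1+\xi x_0),\qquad t^{2d+N}(y+\eta x_0^2).
\]
Adjoining $z$, with generator $t^{5d+2N}z$ at infinity, gives a
$\PP(1,1,2,5)$-bundle, which is the toric one if $\xi=\eta=0$. The piece
$\sA_1$ of degree $1$ is the extension of $\Oh(d_1)$ by $\Oh(d_0)$ with
class $\xi\in H^1(\Oh(-e))$. If $\xi\ne0$, both its summands have degree
$>d_0$.

Now set $x_0=1$ and $x_1=x$. Let $F=\sum_{j+2k\le10}F_{jk}x^jy^k$ with
$F_{jk}\in\C[t]$, and put
\[
G(x,y)=F(x-\xi,y-\eta)=\sum G_{jk}x^jy^k,\qquad G_{jk}\in\C[t,t^{-1}].
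\]
The equation $z^2=F$ extends over infinity, remaining monic in $z$, if
and only if
\begin{equation}
\deg G_{jk}\le\de_{jk}\quad\hbox{for all $j,k$,}
\label{eq!Z}
\end{equation}
where $\deg$ is the highest power of $t$ that occurs.

Let $g$ be the polynomial part of $G$, obtained by discarding negative
powers of $t$. The difference $G_{jk}-F_{jk}$ involves only the
coefficients in $F$ of proper multiples of $x^jy^k$. So by descending
induction, any $(\xi,\eta,g)$ comes from a unique $F$, depending
polynomially on it. Moreover,
\begin{equation}
\hbox{every monomial $x^jy^k$ in $F$ divides a monomial in $g$.}
\label{eq!div}
\end{equation}
We define $Z\subset T\times V$ as the set of $(\xi,\eta,g)$ satisfying
\eqref{eq!Z}. It contains $V=0\times V$. Its equations are the
coefficients of $t^{-i}$ in $G_{jk}$ for $0<i<-\de_{jk}$, and their
number is
\[
h=\sum_{j+2k\le10}(-\de_{jk}-1)_+.
\]
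The torus $(\C^\times)^3$ acts on $Z$ by
\begin{equation}
(\la,\mu,\nu)\colon(\xi,\eta,g)\mapsto
\bigl(\la^{-1}\xi,\ \mu^{-1}\eta,\ \nu g(\la x,\mu y)\bigr).
\label{eq!tor}
\end{equation}

The 3-folds $X:(z^2=F)$ form a flat family over $Z$. Suppose that
$\si\ne0$ and $X$ is normal and log canonical. By adjunction, its
relative canonical algebra is $\sR=\sA\oplus\sA z$. Each $\sR_m(-2m)$ is
filtered by line bundles of degree $\ge0$, so is globally generated and
has no $H^1$. It follows that $K_X$ is semiample, and that the canonical
rings $\bigoplus H^0(\sR_m(-2m))$ vary in a flat family. Thus a curve in
$Z$ along which $X$ has canonical singularities gives a curve in
$\sM_p$. Looking at the canonical image, we see that it lies in
$\sM(d_0)$ where $\xi=0$, and in strata with larger $d_0$ where
$\xi\ne0$.

\subsection{Apolarity and multiple roots}

To first order in $\xi,\eta$, the equations of $Z$ are coefficients of
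$\xi\,\partial g/\partial x+\eta\,\partial g/\partial y$. For example, a
term $cx^3$ in $g$, with $c=\sum_{m=0}^w c_mt^m$, contributes
\[
c_0\xi_i+c_1\xi_{i+1}+\dots+c_w\xi_{i+w}\qquad\hbox{for }0<i<e-w.
\]
These vanish when the binary form $c$ is apolar to $\xi$, which happens
for some $\xi\ne0$ as soon as $w>0$ and $e\ge2$. The next lemma shows that
the higher order equations remove such solutions for forms of degree at
most $2$.

\begin{lem}\label{lem!root}
Let $q\ge2$ and $\theta=\sum_{0<i<q}\theta_it^{-i}$. Let $Q\in\C[t][y]$
have degree $m$ in $y$, with leading coefficient of degree $a\le2$.
Suppose that for every $k$, the coefficient of $y^k$ in $Q(y-\theta)$ has
degree $\le a-(m-k)q$. If $m=5$, or if $m\ge3$ and $q\ge3$, then
$\theta=0$.
\end{lem}

\begin{pf}
Expand the roots of $Q$ as Puiseux series at $t=\infty$. The assumption
says that each is $-\theta+O(t^{-q})$. Let $n$ be the number of distinct
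roots, and $Q_0$ the product of the distinct irreducible factors of $Q$
that involve $y$. The leading coefficient of $Q_0$ has degree $\le2$. If
$n\ge2$, its discriminant is therefore a nonzero polynomial in $t$ of
degree at most
\[
2(2n-2)-n(n-1)q=(n-1)(4-nq).
\]
Hence $n\le2$, and $n=1$ if $q\ge3$. Under either assumption, $Q$ is
divisible by the cube of a factor that is linear in $y$. Since $a\le2$,
this factor has constant leading coefficient, and its root $\rho$ is a
polynomial in $t$. Now $\rho+\theta=O(t^{-q})$ forces $\theta=0$.
\end{pf}

\section{The irreducible components}\label{s!irr}

Set
\[
r_0=\left\lceil\frac{d+3-8N}{26}\right\rceil\quad\hbox{if $p\ne17,42$,}
\qquad r_0=0\quad\hbox{if $p=17,42$.}
\]

\begin{theorem}\label{th!irr}
The irreducible components of $\sM_p$ are the closures of the top stratum
and of the strata with $d_0\le d-r_0$. All other strata lie in the
closure of the top one. For $p\ge11$ the number of components is
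$\lfloor(3d-N)/4\rfloor-r_0+2$.
\end{theorem}

The proof compares the number of equations of $Z$ with the number of
variables $\xi_i,\eta_i$. Put $\ep(d_0)=h-\dim T$ and $r=d-d_0$. Part (i)
of the next lemma restates the dimension count of \cite{CHPZ} in these
terms.

\begin{lem}\label{lem!ep}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\dim\sM(d_0)=122d+36N+25+\ep(d_0)$.
\item The top stratum has $r<0$ and $\ep=0$. Any other stratum has $\ep<0$
if and only if $r<r_0$. For $r\ge0$, $\ep$ increases strictly with $r$.
\item If $\ep(d_0)<0$, then $\sM(d_0)$ lies in the closure of a stratum
with larger $d_0$.
\end{enumerate}
\end{lem}

\begin{pf}
(i) We have $\dim V=\sum(\de_{jk}+1)+h=125d+36N+36+h$. Since $Y_g$
determines the relative canonical algebra, the fibres of $V^0\to\sM_p$
are the orbits of the group of coordinate changes preserving the shape
\eqref{eq!X}. This group is made up of $\PGL(2)$, the automorphisms of
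$\sA_1$, the scalings of $y$ and $z$, and the translations of $y$ by
quadrics in $x_0,x_1$. Its dimension is
\[
3+h^0(\End\sA_1)+2+h^0\bigl(\Oh(-\ell)\oplus\Oh(d)\oplus\Oh(d+e)\bigr)
=3d+12+\dim T.
\]
As $Y_g$ has finitely many automorphisms, each stabiliser is a finite
extension of the $\C^\times$ that defines the grading. This gives (i).

(ii) If $r<0$ then $\ell\le0$, so $h=0$ and $\ep=-(e-1)_+$. The top
stratum is the one with $e\le1$, and it has $r<0$ because $d+N\ge2$.

Suppose that $r\ge0$. Since $\de_{jk}=N+jd+(j+k-5)\ell$, only terms with
$j+k<5$ contribute to $h$, and none of them decreases with $r$. When $r$
goes up by $1$, the term $j=k=0$ goes up by at least $9$, and $\dim T$ by
at most $4$. So $\ep$ is strictly increasing. Keeping only the terms with
$j=0$ gives
\[
\ep\ge
\begin{cases}
26r+8N-d-3&\hbox{if $r\ge1$,}\\
8N-d-2&\hbox{if $r=0$ and $N>0$,}\\
1-d&\hbox{if $r=N=0$.}
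\end{cases}
\]
Whenever the right-hand side is negative we have $\de_{10}=d-8r-3N>0$. Then
there are no other terms, and equality holds. So $\ep<0$ if and only if
$26r<d+3-8N$, except when $r=0$, $N>0$ and $d=8N-2$. The exceptions are
$p=17$ and $p=42$.

(iii) Take $g\in V^0$ with $\si$ of degree exactly $N$ in $t$. Every
component of $Z$ through $(0,0,g)$ has dimension at least
$\dim V+\dim T-h>\dim V$. So there is a curve in $Z$ through this point
along which $(\xi,\eta)$ is not identically zero. Near $(0,0,g)$, the
3-folds have canonical singularities and $\deg\si=N$. If $\xi=0$ at such
a point then also $\eta=0$: this is vacuous for $\ell\le1$, and otherwise
follows from Lemma~\ref{lem!root} applied to the quintic $F(0,y)$ with
$q=\ell$. Hence $\xi\ne0$ at a general point of the curve. Thus a dense
subset of the irreducible set $\sM(d_0)$ lies in the union of the
closures of the strata with larger $d_0$, and (iii) follows.
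\end{pf}

\paragraph{Proof of Theorem~\ref{th!irr}.}
By (ii), (iii) and induction on $r$, every stratum with $r<r_0$ lies in
the closure of the top one. That closure is a component by
Lemma~\ref{lem!semi}. Now consider a stratum with $r\ge r_0$. By
Lemma~\ref{lem!semi} it is not in the closure of a stratum with larger
$r$. A stratum with smaller $r$ is disjoint from it and has no greater
dimension, so cannot contain it in its closure either. Hence it is dense
in a component. Finally, for $p\ge11$ we have $d+N\ge5$, so the bottom
stratum has $r=\lfloor(3d-N)/4\rfloor$, and this is at least $r_0$.
\hfill Q.E.D.

\paragraph{Small values of $p$.}
For $p\le12$ the components are listed in \cite{CHPZ}, Theorem~1.2. For
example, $p=11$ has $d=4$, $N=1$ and $r_0=0$. The values $r=0,1,2$ give
$\ep=2,36,85$, and we recover their dimensions $549$, $551$, $585$, $634$.

\section{The connected components}\label{s!conn}

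\begin{theorem}\label{th!conn}
If $p\le11$ or $p\equiv1,9,11$ mod~$12$, then $\sM_p$ is connected.
Otherwise it has exactly two connected components, namely the bottom
stratum and the union of all the other strata.
\end{theorem}

Recall that $w=4d_0-d-N$ is the degree of the coefficient of
$x_0^7x_1^3$. The theorem is a consequence of the following dichotomy.

\begin{prop}\label{prop!w}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $w\ge3$ and $\sM(d_0)$ is not the top stratum, then it meets the
closure of $\sM(d_0+1)$.
\item If $w\le2$, then $\sM(d_0)$ is open in $\sM_p$.
\end{enumerate}
\end{prop}

Indeed, every stratum except perhaps the bottom one has $w\ge4$, so by (i)
these strata have connected union. The bottom stratum is closed by
Lemma~\ref{lem!semi}. If it has $w\ge3$ then $\sM_p$ is connected. If it
has $w\le2$, it is a connected component; it is not the top stratum,
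because $d=4d_0-N-w>d_0$. At the bottom
$d_0=\max(2,\lceil(d+N)/4\rceil)$, so $w\ge3$ exactly when $d+N\le5$ or
$d+N\equiv1$ mod~$4$. The first condition means $p\le11$ or $p=13$. The
second means $p\equiv1$, $11$ or $9$ mod~$12$, for $N=0$, $1$ or $2$
respectively.

\subsection{Case $w\ge3$; joining adjacent strata}

We need a standard case of the Newton polyhedron criterion (see
\cite{YPG}, \S4).

\begin{lem}\label{lem!newton}
Let $f=M_1+\dots+M_s$ be a sum of at least two nonconstant monomials in
disjoint sets of coordinates on $\Aff^n$, and let $a_i$ be the largest
exponent in $M_i$. If $\sum1/a_i\ge1$, the pair $(\Aff^n,(f=0))$ is log
canonical. If $\sum1/a_i>1$, then $(f=0)$ has canonical singularities.
\end{lem}

\begin{pf}
For a weighting $\alpha$ in the positive orthant, write
$\alpha(f)=\min\alpha(M_i)$. Take a nonsingular subdivision of the
orthant on whose cones $\alpha(f)$ is linear. Every partial sum of the
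$M_i$ defines a nonsingular or empty hypersurface of the torus. So the
strict transform of $(f=0)$ is nonsingular and transverse to the toric
strata. The divisor of a primitive vector $\alpha$ has discrepancy
$\sum\alpha_j-\alpha(f)-1$ for the pair, and
$\sum\alpha_j\ge\alpha(f)\sum1/a_i$. The discrepancy is thus $\ge-1$ in
the first case. In the second it is an integer $>-1$, and we conclude by
adjunction.
\end{pf}

\paragraph{Proof of Proposition~\ref{prop!w}(i).}
Here $e\ge2$. Choose general polynomials $\si,a$ in $t$ of degrees $N$
and $w-3$. For a parameter $\tau$, set $\xi=\tau/t$, $\eta=0$ and
\[
F=\si y^5+u^3\bigl(a+x^7+t^{w+7e-10}u^7\bigr),
\quad\hbox{where } u=tx+\tau.
\]
Then
\[
G=\si y^5+t^3x^3\bigl(a+(x-\tau/t)^7+t^{w+7e-3}x^7\bigr)
\]
satisfies \eqref{eq!Z}, because $\de_{3+i,0}=w+ie$ and $w\ge3$. For
$\tau\ne0$, the element $u=t(x+\xi)$ generates a subbundle $\Oh(d_1-1)$
of $\sA_1$, so $\sA_1\cong\Oh(d_0+1)\oplus\Oh(d_1-1)$. It remains to show
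that the 3-fold at $\tau=0$ has canonical singularities. Its equation is
\[
z^2=\si y^5+t_0^3x_1^3(ax_0^7+bx_1^7),\quad\hbox{where }
b=t_0^{w+7e-3}+t_1^{w+7e-3},
\]
and $t_0\si ab$ has only simple roots.

Along $x_0=x_1=0$ we have $y\ne0$. The equation is nonsingular there in
the orbifold chart $y=1$, so the only singularities are $\frac12(1,1,1)$
points.

Elsewhere the 3-fold maps to the surface $\FF_e$ with coordinates
$t_0,t_1,x_0,x_1$. The curve $(ax_0^7+bx_1^7=0)$ is nonsingular,
transverse to $(x_1=0)$, and unramified over the roots of $t_0\si$. Hence
$t_0\si x_1(ax_0^7+bx_1^7)$ defines a reduced normal crossing divisor on
$\FF_e$. At a singular point of the 3-fold, all three terms of the
equation vanish. In suitable analytic coordinates it is therefore a sum
of three monomials in disjoint variables, with exponents at most $2$, $5$
and $3$. Since $\frac12+\frac15+\frac13>1$, Lemma~\ref{lem!newton}
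applies. \hfill Q.E.D.

\subsection{Lifting a family to $Z$}

To prove that a stratum is open we must know that $Z$ accounts for every
deformation. Some care is needed when $d_0=2$, since the fibration is
then not a morphism on the canonical model. Let $R$ be the local ring of a
point on a nonsingular complex curve, with parameter $\tau$, valuation
$v$ and field of fractions $k$. We allow ourselves to replace the curve
by a finite cover.

\begin{lem}\label{lem!lift}
Let $\sY\to\Spec R$ be a family of $3$-folds in $\sM_p$ whose special
fibre $Y$ lies in $\sM(d_0)$, where $d_0<d$ and $d+d_0\ge6$. Let
$X\to\PP^1$ be the fibration belonging to $Y$, and $t$ any coordinate on
$\PP^1$. Then $\sY$ comes from an $R$-valued point of $Z$ that reduces
modulo $\tau$ to $(0,0,g)$, with $X_g\cong X$ over $\PP^1$.
\end{lem}

\begin{pf}
{\em Step 1: divisors of small degree.} Write $K=K_X$, and $\Phi$ for a
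general fibre of $X\to\PP^1$, so that $K^2\Phi=1$. We claim that
$K^2H>1$ for every prime divisor $H\subset X$ dominating $\PP^1$.

Since $d_0<d$, we have $\de_{00}<\dots<\de_{04}<0$. So the divisor
$D=(x_1=0)$ has equation $z^2=\si y^5$, and is prime. It is $\Q$-Cartier,
with $K\sim D+(d_1-2)\Phi$, and
\[
K^2D=K^3-(d_1-2)=d+d_0+\tfrac12N-4\ge2.
\]
If $H\ne D$ then $K^2H=KDH+(d_1-2)K\Phi H\ge d_1-2\ge2$, because $K$ is
nef, and is ample and Cartier on $\Phi$. This proves the claim.

\smallskip
{\em Step 2: the pencil extends.} The algebraic closure of $k$ is
isomorphic to $\C$, so Theorem~\ref{th!CHPZ} applies to the geometric
generic fibre of $\sY$. We may assume that its fibration $X_k\to\PP^1_k$
is defined over $k$. Let $\fie$ be a coordinate on $\PP^1_k$, viewed as a
rational function on $\sY$. The elements of $k+k\fie$ with no pole along
$Y$ are sections of a fixed divisorial sheaf on $\sY$, so form a free
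$R$-module of rank $2$. Change $\fie$ so that $1,\fie$ is a basis. Then
$\fie|_Y$ is not constant.

For $\la\in\C\cup\{\infty\}$, let $\sH_\la\subset\sY$ be the closure of
the divisor $\fie=\la$ of the generic fibre, and $H_\la$ its special
fibre as a cycle. Then $K_Y^2H_\la=1$. As $\sY$ is nonsingular at the
nonsingular points of $Y$, the divisor of $\fie|_Y-\la$ is
$H_\la-H_\infty$. The map $X\to Y$ is small, so by Step~1 the $H_\la$ are
supported on fibres. Hence $\fie|_Y$ is a rational function of $t$. Since
$K^2\Phi=1$ and $K_Y$ is ample, this function has degree $1$, and a
general $H_\la$ is exactly the image of one fibre. After a M\"obius
transformation we may assume that $\fie|_Y=t$.

\smallskip
{\em Step 3: the fibration extends.} The indeterminacy locus of $\fie$ is
contained in the intersection of two general $\sH_\la$, so it meets $Y$
in at most one point, the image of $\Gamma_0$. Let $\sX$ be the
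normalisation of the graph of $\fie$. The fibres of $\sX\to\sY$ have
dimension $\le1$, so this map is small. Therefore $\sX$, like $\sY$, has
canonical singularities, and in particular is Cohen--Macaulay. Its special
fibre is Cohen--Macaulay, and is isomorphic to an open subset of $Y$
outside a set of dimension $\le1$. So it is normal. It is thus the
normalisation of the graph of $t$ on $Y$, which is $X$. In the same way,
the generic fibre is $X_k$.

\smallskip
{\em Step 4: the algebra extends.} Let $f\colon\sX\to\PP^1_R$ be the
fibration, and $\sR_m=f_*\Oh(mK_{\sX/\PP^1_R})$. The sheaves
$\Oh(mK_\sX)$ are Cohen--Macaulay (\cite{KM}, Corollary~5.25), so restrict
to $\Oh_X(mK)$. Also $R^1f_*\Oh_X(mK)=0$, as $X$ is a weighted
hypersurface of relative dimension $2$. It follows that $\sR/\tau\sR$ is
the relative canonical algebra of $X$, and that each $\sR_m$ is locally
free.

By Nakayama's lemma, the subalgebra $\sA\subset\sR$ generated in degree
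$\le2$ is locally a polynomial algebra on lifts of $x_0,x_1,y$, and $\sR$
is locally free over it with basis $1,z$. Completing the square gives
$z^2\in\sA$, and this fixes $z$ up to a unit. So $z$ spans a line bundle,
necessarily $\Oh(5d+2N)$.

Since $H^1(\sA_1(-d_0))=0$, the section $x_0$ lifts, and displays $\sA_1$
as an extension of $\Oh(d_1)$ by $\Oh(d_0)$, with some class $\xi$. The
algebra $\sA$ is determined by the extension
\[
0\to\Sym^2\sA_1\to\sA_2\to\Oh(2d+N)\to0.
\]
The bundle $(\Sym^2\sA_1)(-2d-N)$ has the subbundle $\Oh(-\ell)$ spanned
by $x_0^2$, and the quotient is an extension of $\Oh(d+e)$ by $\Oh(d)$,
which has no $H^1$. So the class of $\sA_2$ is of the form $\eta x_0^2$.
Both extensions split modulo $\tau$, where $\Oh(-\ell)$ is a direct
summand. Thus $\sA\cong\sA(\xi,\eta)$ with $\xi\equiv\eta\equiv0$ modulo
$\tau$, and the value of $z^2$ gives the required point of $Z$.
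\end{pf}

\subsection{Case $w\le2$; the isolated stratum}

We now prove Proposition~\ref{prop!w}(ii). Substituting $d=4d_0-N-w$ in
\eqref{eq!de} and using $N,w\le2\le d_0$ gives $d\ge2d_0$, $e>\ell\ge6$ and
\[
\de_{04}=2(N+w-3d_0)<0,\quad \de_{21}=N+2w-4d_0<0,\quad
\de_{13}=N+w-2d_0\le0.
\]
The last is zero only if $N=w=d_0=2$, that is, if $p=12$. Give $x,y$ the
weights $5,3$. Every monomial of weight $<15$ divides $y^4$, $x^2y$ or
$xy^3$, and $\de_{jk}$ increases strictly with $j$ and $k$. Hence
\begin{equation}
\hbox{all monomials of $V$ have weight $\ge15$, except $xy^3$ if $p=12$.}
\label{eq!15}
\end{equation}

In particular, for $g\in V^0$ the only term of order $\le3$ in $x,y$ is
$cx^3$, where $c=g_{30}$. We have $c\ne0$, since a double cover whose
branch divisor has multiplicity $\ge4$ along a curve is not canonical. Up
to constants, the forms $\si$ and $c$ do not depend on the choice of
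$x_0,x_1,y,z$. So we can choose $t$ such that neither vanishes at infinity.

By Lemma~\ref{lem!lift}, it is enough to prove the following lemma. It
implies that a family with special fibre in $\sM(d_0)$ has its general
fibre there too, so that $\sM(d_0)$ meets the closure of no other
stratum.

\begin{lem}
Let $w\le2$, and let $(\xi,\eta,g)$ be an $R$-valued point of $Z$. Suppose
that modulo $\tau$ we have $\xi=\eta=0$, $\deg\si=N$ and $\deg c=w$. Then
$\xi=\eta=0$.
\end{lem}

\begin{pf}
Suppose not. Write $v(\xi)$ and $v(\eta)$ for the least valuation of a
coefficient, and set
\[
\kappa=\min\bigl(v(\xi)/5,\,v(\eta)/3\bigr),\qquad 0<\kappa<\infty.
\]
We adjoin roots of $\tau$ as needed.

\smallskip
{\bf Case $p\ne12$.} Apply the element
$(\tau^{5\kappa},\tau^{3\kappa},\tau^{-15\kappa})$ of the torus
\eqref{eq!tor}. By \eqref{eq!15}, the result is still an $R$-valued point
of $Z$. Its reduction modulo $\tau$ is a complex point, which we again
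call $(\xi,\eta,g)$, with
\begin{equation}
(\xi,\eta)\ne0,\qquad g=cx^3+\si y^5,\qquad \deg c=w,\quad \deg\si=N.
\label{eq!lim}
\end{equation}
By \eqref{eq!div} we have $F=P(x)+Q(y)$, where $P$ is a cubic with leading
coefficient $c$, and $Q$ is a quintic with leading coefficient $\si$ and
$Q(0)=0$.

The coefficient of $y^k$ in $Q'(y-\eta)=\partial G/\partial y$ has degree
at most $\de_{0,k+1}=N-(4-k)\ell$. Lemma~\ref{lem!root} for the quartic
$Q'$ gives $\eta=0$. Then $G(x,0)=P(x-\xi)$, and its coefficient of $x^j$
has degree at most $\de_{j0}=w-(3-j)e$. Lemma~\ref{lem!root} for the cubic
$P$ gives $\xi=0$. This contradicts \eqref{eq!lim}.

\smallskip
{\bf Case $p=12$.} Now $g$ has one term $bxy^3$ of weight $14$, with
$b\in R$ independent of $t$. We first note that a complex point of $Z$ with
\begin{equation}
g=cx^3+bxy^3+\si y^5,\qquad b\ne0\hbox{ and $c,\si$ arbitrary,}
\label{eq!E7}
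\end{equation}
has $\xi=\eta=0$. Indeed, by \eqref{eq!div} we have
$G_{12}=F_{12}-3b\eta$. This has degree at most $\de_{12}=-\ell$, so
$\eta=0$. Then $G_{03}=F_{03}-b\xi$ has degree at most $\de_{03}=-e$, so
$\xi=0$.

If $v(b)\ge\kappa$, rescale as in the first case. The reduction has
$(\xi,\eta)\ne0$ and is of the form \eqref{eq!lim} or \eqref{eq!E7}, and
we have excluded both. If $v(b)<\kappa$, rescale with $v(b)$ in place of
$\kappa$. Then $b$ becomes a unit, and $\xi,\eta$ still vanish modulo
$\tau$. Now give $x,y$ the weights $3,2$. By \eqref{eq!15}, all monomials
of $V$ have weight $\ge9$, with equality only for $x^3$ and $xy^3$. Apply
$(\tau^{3\kappa'},\tau^{2\kappa'},\tau^{-9\kappa'})$, where
$\kappa'=\min(v(\xi)/3,v(\eta)/2)$ for the new $\xi,\eta$. The reduction
is of the form \eqref{eq!E7} with $(\xi,\eta)\ne0$, again a contradiction.
\end{pf}

This completes the proof of Proposition~\ref{prop!w} and
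Theorem~\ref{th!conn}.

\section{The nonsingular 3-folds}\label{s!sm}

If $N>0$, every 3-fold in $\sM_p$ has a point of index $2$ over each root
of $\si$. So in this section $N=0$ and $d\ge3$.

\begin{theorem}\label{th!sm}
Let $p\equiv1$ mod~$3$. The locus of nonsingular $3$-folds in $\sM_p$ has
two connected components if $p\equiv22$ mod~$24$, and one otherwise. In
either case, any two of these $3$-folds are related by an orientation
preserving diffeomorphism that preserves the canonical class.
\end{theorem}

\subsection{The deformation classes}

If $d_0<d$ then $X_g$ contains $\Gamma_0$, and is singular at the points of
$\Gamma_0$ where $g_{10}$ vanishes. If $d_0=2$ then $Y_g$ is singular,
being the image of a nontrivial small contraction. So a nonsingular $Y_g$
has either $d_0\ge d$, or $g_{10}$ a nonzero constant and
$\de_{10}=8d_0-7d=0$. These are the two cases found in \cite{CP}. The
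second requires $8\mid d$, that is, $p\equiv22$ mod~$24$. Examples of both
are given in \eqref{eq!ex} below.

In the second case, the linear parts at $(0,0,g)$ of the equations of $Z$
coming from $G_{00}$ and $G_{04}$ are, up to sign, the coefficients of
$t^{-1},\dots,t^{1-e}$ in $g_{10}\xi$ and those of
$t^{-1},\dots,t^{1-\ell}$ in $g_{14}\xi+5\si\eta$. They form a system of
coordinates on $T$, so $Z=V$ near $(0,0,g)$. By Lemma~\ref{lem!lift}, the
nonsingular 3-folds with $d_0=\frac78d$ form an open subset of $\sM_p$. It
is irreducible, and is closed in the nonsingular locus by
Lemma~\ref{lem!semi}. By Theorem~\ref{th!irr}, the remaining nonsingular
3-folds form an open subset of the closure of the top stratum, and this is
connected. This proves the first assertion.

\subsection{The diffeomorphism type}

Suppose that $8\mid d$. We need only compare one 3-fold of each class. Take
$X:(z^2=y^5+\beta)$ with
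\begin{equation}
\beta=x_0^{10}+bx_1^{10}\quad(d_0=d)\qquad\hbox{or}\qquad
\beta=x_1(x_0^9+bx_1^9)\quad(d_0=\tfrac78d),
\label{eq!ex}
\end{equation}
where $b(t_0,t_1)$ has simple roots. Here $e=d$ or $e=\frac54d$. The curve
$B=(\beta=0)\subset\FF_e$ is nonsingular, hence so is $X$. In both cases
adjunction gives $B$ the Euler number $20-90d$, so $U=\FF_e\setminus B$
has Euler number $90d-16$.

\begin{lem}
In both cases $X$ is simply connected with torsion free cohomology, and
$b_2=2$, $b_3=360d-64$.
\end{lem}

\begin{pf}
First, $\pi_1(U)$ is cyclic. Indeed, for $n=9$ or $10$ the polynomial
$x_0^n+b(t_0,t_1)$ is weighted homogeneous with an isolated singularity,
so its Milnor fibre is simply connected \cite{Mi}. The complement of its
zero set in $\C^3$ thus has fundamental group $\Z$. Removing the line
$t_0=t_1=0$ does not change this group, and the quotient by $\C^\times$ is
then the Zariski open set $U\setminus(x_1=0)$ of $U$.

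Blowing up the rational curve $\Gamma_1=(x_0=x_1=0)\subset X$ gives a
morphism $\pi\colon\widetilde X\to\FF_e$, with the exceptional divisor as
a section. Over $U$ it is a bundle with fibre the genus~2 curve
$z^2=y^5+1$. Over $B$ the fibres are the cuspidal curves $z^2=y^5$, which
are homeomorphic to $S^2$. The group $\pi_1(\widetilde X)$ is generated by
loops in the section and in a general fibre. The section is simply
connected, and a general fibre can be moved into a simply connected
neighbourhood of a cuspidal one. So $\widetilde X$ and $X$ are simply
connected.

We have $\pi_*\Z=R^2\pi_*\Z=\Z$ and $R^1\pi_*\Z=j_!L$, where
$j\colon U\to\FF_e$ is the inclusion and $L$ is a local system of rank $4$.
A small loop around $B$ acts on $L$ by the automorphism $\gamma$ induced
by $(y,z)\mapsto(e^{2\pi i/5}y,-z)$. Its characteristic polynomial is the
tenth cyclotomic polynomial, whose value at $1$ is $1$. So $\gamma-1$ is
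invertible over $\Z$, and therefore $j_!L=Rj_*L$. This gives
\[
H^i(\FF_e,j_!L)=H^i(U,L)=H^i_c(U,L)=H_{4-i}(U,L).
\]
Since $\pi_1(U)$ is abelian, $\gamma-1$ acts both as zero and invertibly
on its group homology and cohomology with coefficients in $L$ or $L/nL$.
So these vanish. In degrees $0$ and $1$ they agree with the homology and
cohomology of $U$. It follows that $H^i(U,L)=0$ for $i\ne2$, and that
$H^2(U,L)$ is torsion free. Its rank is then $4(90d-16)$.

The only possible differentials in the Leray spectral sequence of $\pi$
are $E_2^{0,2}\to E_2^{2,1}\to E_2^{4,0}$, and both vanish because $\pi$
has a section. So $\widetilde X$ has torsion free cohomology, with $b_2=3$
and $b_3=360d-64$. The lemma follows from the formula for the cohomology
of a blowup.
\end{pf}

The classes $K$ and $\Phi$ have degrees $d-2$ and $1$ on $\Gamma_1$, and
degrees $1$ and $0$ on a canonical curve of a fibre $\Phi$. So they form a
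basis of $H^2(X,\Z)$. In both cases
\[
K^3=4d-6,\quad K^2\Phi=1,\quad \Phi^2=0,\quad
c_2K=24(p-1),\quad c_2\Phi=35.
\]
The last two numbers come from Riemann--Roch on $X$ and Noether's formula
on $\Phi$. Matching the bases therefore preserves the cubic form, the
class $w_2\equiv K$ mod~$2$, and $p_1=K^2-2c_2$. By Wall \cite{W} and Jupp
\cite{J}, for closed simply connected oriented smooth 6-manifolds with
torsion free cohomology and equal $b_3$, an isomorphism of $H^2$
preserving these data is induced by an orientation preserving
diffeomorphism. This proves Theorem~\ref{th!sm}.

\section{A common stable limit}\label{s!st}

\begin{theorem}
For every $p\ge5$, the closure of $\sM_p$ in the moduli space of stable
$3$-folds \cite{Ko} is connected.
\end{theorem}

\begin{pf}
By Theorem~\ref{th!conn}, we need only join a stratum with $w\le2$ to the
next one. We have $\de_{22}-2=2d_0-2>0$ and $\de_{40}-4=w+e-4>0$. Choose
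general $\si$ of degree $N$, and general
\begin{align*}
A&=\textstyle\sum_{j\le6}A_j(t)x^j\quad\hbox{with }\deg A_j=\de_{40}-4+je,\\
B&=\textstyle\sum_{j\le4}B_j(t)x^j\quad\hbox{with }\deg B_j=\de_{22}-2+je.
\end{align*}
These are general sections of very ample line bundles on $\FF_e$. As in
\ref{ss!eq}, there are unique polynomials $A_\tau,B_\tau$ such that
$A_\tau(x-\tau/t)$ and $B_\tau(x-\tau/t)$ have polynomial parts $A$ and $B$.
Then $\xi=\tau/t$, $\eta=0$ and
\[
F=\si y^5+u^2B_\tau y^2+u^4A_\tau,\qquad u=tx+\tau,
\]
satisfy \eqref{eq!Z}, and define a family $X_\tau$.

We claim that $X_0$ is normal and log canonical. On it $u=t_0x_1$. Along
$x_0=x_1=0$ it has only $\frac12(1,1,1)$ points, as before, and where
$u\ne0$ it is nonsingular by Bertini's theorem. Since $\si$ has simple
roots, the other singular points lie on the two curves $u=y=z=0$. So $X_0$
is normal.

At a point of these curves, take local coordinates $q,s$ on $\FF_e$,
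where $q$ is one of $t_0,x_1$ vanishing there. Give $q,y,z,s$ the weights
$5,4,9,0$. The terms $\si y^5$ and $u^4A$ have weight $\ge20$. The curve
$(B=0)$ is transverse to $(u=0)$ and misses its node. So with a suitable
choice of $s$, and after absorbing a unit into $y$, the part of the
equation of lowest weight $18$ is
\[
z^2=q^2y^2s^i\qquad\hbox{with }i\le2.
\]
This defines a log canonical pair with $\Aff^4$ by Lemma~\ref{lem!newton}.
The claim follows from the semicontinuity of log canonical thresholds and
adjunction.

By inversion of adjunction, $X_\tau$ is also normal and log canonical for
small $\tau$. By \ref{ss!eq}, the canonical models $Y_\tau$ form a family
of stable 3-folds. Since $\eta=0$, each $X_\tau$ is a hypersurface
\eqref{eq!X} in a toric bundle, with invariant $d_0$ if $\tau=0$ and
$d_0+1$ otherwise. As $V^0$ is dense in $V$ for both values, $Y_0$ is in
the closure of $\sM(d_0)$, and the other $Y_\tau$ are in the closure of
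$\sM(d_0+1)$. Hence $Y_0$ lies in both closures.
\end{pf}

\end{document}
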